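\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\LL{{\mathbb L}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bk{{\mathbf k}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\rd{{\mathrm d}}
\newcommand\re{{\mathrm e}}
\newcommand\ri{{\mathrm i}}
\newcommand\VTr{{\underline{\rm Tr}}\,}
\DeclareMathOperator{\Tr}{Tr}

\title{Failure of the flux phase rule on the kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider free electrons at half filling on the kagome lattice, and minimize their energy over all magnetic fields. The flux phase rule predicts a flux $\pi/2$ through each triangle and none through the hexagons. We prove that this prediction is false, in the ground state and at every positive temperature. More precisely, on a large torus, every minimizer has a positive fraction of triangles whose flux stays away from $\pm\pi/2$.
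\end{abstract}

\maketitle

\section{Introduction}

A magnetic field can lower the energy of electrons hopping on a lattice, provided their density is not small. This was noticed in the late 1980s by Affleck and Marston \cite{AM88} and by Hasegawa, Lederer, Rice and Wiegmann \cite{HLRW89}, and finding the best field is known as the \emph{flux phase problem}. At half filling the expected answer is a simple rule: a face with $n$ sides should carry the flux $(n-2)\pi/2$. The rule is usually attributed to Rokhsar \cite{Rok90}, and it defines the canonical flux of Lieb and Loss \cite{LL93}. Lieb \cite{Lie94} proved it for the square and honeycomb lattices by reflection positivity, see also \cite{MN96}. The square lattice at quarter filling was treated recently in \cite{Q26}.

Reflection positivity is not available on the kagome lattice, which is not bipartite and whose mirror lines all pass through sites. There the rule predicts a flux $\pi/2$ per triangle and $0$ per hexagon. This is the standard chiral mean-field state of the kagome antiferromagnet \cite{MZ91,Has00}, and the prediction is supported by a numerical comparison of periodic flux patterns \cite{Zhe19}. The same rule serves as a working conjecture for spin liquids on other non-bipartite lattices \cite{CMC26}. To our knowledge, it has been neither proved nor disproved on the kagome lattice.

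In this paper we disprove it. We exclude not only the predicted field, but every field with flux $\pm\pi/2$ through the triangles, whatever the signs and whatever the fluxes through the hexagons.

\subsection{Tight-binding energy on the kagome lattice}

The sites of the kagome lattice are the midpoints of the edges of a honeycomb. We take bonds of length $1$, so that the lattice of translations is $\LL:=\ba_1\Z\oplus\ba_2\Z$ with $\ba_1=(2,0)$ and $\ba_2=(1,\sqrt3)$. We work modulo $L\LL$, where $L\ge12$ is a multiple of $6$. This torus has $N=3L^2$ sites, $2L^2$ triangles and $L^2$ hexagons. Each bond belongs to exactly one triangle.

A \emph{field} is a Hermitian matrix $T$ indexed by the sites, with $|T_{xy}|=1$ if $x$ and $y$ are neighbours and $T_{xy}=0$ otherwise. The \emph{flux} through a cycle $(x_1,\dots,x_n)$ is the argument of $T_{x_1x_2}\cdots T_{x_nx_1}$. We orient faces counterclockwise, and write $\theta_\tau$ for the flux through a triangle $\tau$ and $\phi_h$ for the flux through a hexagon $h$. A field is called \emph{chiral} if $\theta_\tau=\pm\pi/2$ for every $\tau$, with signs that may depend on $\tau$. The distance to this class is measured by
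\[
D(T):=\frac1{2L^2}\sum_\tau{\rm dist}\Big(\theta_\tau,\frac\pi2+\pi\Z\Big).
\]

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $T$. With $N/2$ electrons of each spin, the energy per site and the free energy per site at inverse temperature $\beta$ are
\[
\boxed{\cE(T):=\frac2N\sum_{j\le N/2}\lambda_j,\qquad
\cF_\beta(T):=-\frac2{\beta N}\log\sum_{|J|=N/2}\re^{-\beta\sum_{j\in J}\lambda_j},}
\]
where $J$ runs over subsets of $\{1,\dots,N\}$. We set $\cF_\infty:=\cE$. The flux phase problem is to minimize these functions over all fields.

\subsection{Main results}

Our first result separates the chiral fields from the minimum.

\begin{theorem}[Ground state energy]\label{thm:energy}
There is a constant $C$ such that, for all $L$:
\begin{enumerate}
\item[(i)] every chiral field satisfies $\cE(T)\ge-1.80984$;
\item[(ii)] the minimum over all fields satisfies $-1.86\le\min\cE\le-1.811+C/L$.
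\end{enumerate}
\end{theorem}

For comparison, the field predicted by the rule has an energy close to $-1.798$, a numerical value that we do not use. The second result shows that the failure is extensive, and that it occurs at all temperatures.

\begin{theorem}[Failure of the rule]\label{thm:main}
For every $\beta\in(0,\infty]$ there are $\delta_\beta>0$ and $L_\beta$ such that, for $L\ge L_\beta$, every minimizer $T$ of $\cF_\beta$ satisfies $D(T)\ge\delta_\beta$.
\end{theorem}

The better field is built from a periodic field $T_\star$ with flux $\pi/6$ per triangle and $\pi/3$ per hexagon. It has five negative bands and four positive ones, so it is an insulator at filling $5/9$, while $-T_\star$ is an insulator at filling $4/9$. Using each of them on one half of the torus gives a half-filled state. This field has both new flux values and a large period, which explains why it escapes a search over $\Z_4$-valued fields with small unit cells, such as the one in \cite{Zhe19}.

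The conclusion survives a weak interaction. A Hubbard term $U\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$ moves each energy per site by at most $|U|/4$. By Theorem~\ref{thm:energy}, no chiral field minimizes the ground state energy if $|U|\le0.002$ and $L$ is large.

\medskip

The bound on chiral fields follows an idea of Gontier, Roussign\'e and S\'er\'e \cite[Section~4]{GRS25}, which has its roots in the work of Kennedy and Lieb \cite{KL87}. To show that rigid graphene does not distort, they write the energy as $-\Tr\sqrt{T^2}$ and replace the square root by a tangent. The nonlocal energy then becomes a sum of local terms, which can be bounded for all configurations at once. We do the same with magnetic phases in place of bond lengths. A tangent line only yields McClelland's bound $\cE\ge-2$ \cite{McC71}, which does not see the field. We therefore use a tangent polynomial of degree four in $T^2$, whose trace is a sum over hexagons. Polynomials of this kind are classical in Gauss--Radau quadrature \cite{GM10}. The field $T_\star$ is written on the tripled Kekul\'e cell, which also appears in \cite{GRS25}.

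Two earlier observations are related to the mechanism. Lieb and Loss \cite{LL93} pointed out that on a single odd ring, the flux $0$ or $\pi$ is best once the particle number is left free. Also, kagome states with flux $2\pi/3$ per unit cell and fillings $4/9$ and $5/9$ were proposed in \cite{HYL24} to describe a magnetization plateau.

\medskip

We do not identify the minimizers, and we do not claim that $T_\star$ is optimal. We also leave open whether the predicted field is the best among chiral fields, which is the relevant question for Majorana fermions on the kagome lattice \cite{CYF11}.

\section{First facts on the hopping operator}

\subsection{The trace per site}

We write $\VTr:=N^{-1}\Tr$, and set
\begin{equation}\label{eq:f}
f_\beta(E):=\frac2\beta\log\Big(2\cosh\frac{\beta E}2\Big)=|E|+\frac2\beta\log\big(1+\re^{-\beta|E|}\big),\qquad f_\infty(E):=|E|.
\end{equation}
The product formula for $\cosh$ gives, for $\beta<\infty$,
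\begin{equation}\label{eq:matsubara}
f_\beta(E)=\frac2\beta\log2+\frac2\beta\sum_{n\ge0}\log\Big(1+\frac{E^2}{t_n}\Big),\qquad t_n:=\frac{(2n+1)^2\pi^2}{\beta^2}.
\end{equation}
Inequalities for $\beta=\infty$ will follow by taking limits, since $f_\beta\to f_\infty$ uniformly.

The following lemma removes the constraint on the particle number.

\begin{lemma}\label{lem:half}
Every field satisfies $\cF_\beta(T)\ge-\VTr f_\beta(T)$. Conversely, if $T$ is invariant under the translation by $\frac L2\ba_1$, there is a field $T'$ such that
\[
\cF_\beta(T')\le-\VTr f_\beta(T)+\frac CL+\frac{2\log(N+1)}{\beta N},
\]
where $C$ is a universal constant.
\end{lemma}

\begin{proof}
Let $Z_n$ be the $n$-th elementary symmetric function of the numbers $\re^{-\beta\lambda_j}$. Since $\Tr T=0$, we have
\[
\sum_nZ_n=\prod_j\big(1+\re^{-\beta\lambda_j}\big)=\exp\Big(\frac\beta2\Tr f_\beta(T)\Big).
\]
The first claim is the inequality $Z_{N/2}\le\sum_nZ_n$.

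For the second, cut the torus into two cylinders exchanged by the translation. Let $T'$ be obtained from $T$ by changing the sign of all the bonds inside the second cylinder. Deleting the $O(L)$ bonds between the cylinders turns $T$ into a matrix $S\oplus S$, and $T'$ into $S\oplus(-S)$. The latter has a symmetric spectrum, so $Z_n=Z_{N-n}$. The sequence $(Z_n)$ is log-concave by Newton's inequalities, hence $Z_{N/2}$ is its largest term. As $f_\beta$ is even,
\[
\cF_\beta\big(S\oplus(-S)\big)\le-\VTr f_\beta(S\oplus S)+\frac{2\log(N+1)}{\beta N}.
\]
Finally, $\cF_\beta$ and $\VTr f_\beta$ are Lipschitz for the trace norm, with constants $2/N$ and $1/N$. Restoring the deleted bonds therefore costs $O(1/L)$.
\end{proof}

\subsection{Moments of a chiral field}

In what follows we set
\[
A(\bk):=2\cos(\bk\cdot\ba_1)+2\cos(\bk\cdot\ba_2)+2\cos(\bk\cdot(\ba_1-\ba_2))\in[-3,6].
\]
The averages of $A,A^2,A^3,A^4$ over the momenta of the torus count closed walks on the triangular lattice. They are $0$, $6$, $12$ and $90$.

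For a chiral field we write $\theta_\tau=\sigma_\tau\pi/2$ with $\sigma_\tau=\pm1$. Given a hexagon $h$, we sum over the fifteen pairs among its six adjacent triangles and set
\[
e_h:=\sum_{\{\tau,\tau'\}}\sigma_\tau\sigma_{\tau'}=\frac12\Big(\sum_\tau\sigma_\tau\Big)^2-3\in[-3,15].
\]
The average over hexagons is denoted by $\langle\cdot\rangle_h$.

\begin{lemma}\label{lem:moments}
A chiral field satisfies $0\le T^2\le12$, and
\begin{gather*}
\VTr T^2=4,\qquad\VTr T^4=28,\qquad\VTr T^6=228+4\langle\cos\phi_h\rangle_h,\\
\VTr T^8=1996+\tfrac{16}3\big\langle(18-e_h)\cos\phi_h\big\rangle_h.
\end{gather*}
\end{lemma}

\begin{proof}
A triangle with flux $\pm\pi/2$ has eigenvalues $0,\pm\sqrt3$. The upward triangles are disjoint, and so are the downward ones. Hence $\|T\|\le2\sqrt3$.

For a graph $G$, let $m(G):=\sum_k(-z^2)^km_k(G)$, where $m_k(G)$ is the number of matchings with $k$ bonds. We now take $G$ to be the kagome torus, and sort the permutations in the determinant by their cycles of length at least three. This gives Sachs' expansion
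\[
\det(1-zT)=\sum_{\mathcal C}m(G\setminus\mathcal C)\prod_{c\in\mathcal C}\big(-2z^{|c|}\cos\phi_c\big).
\]
Here $\mathcal C$ runs over families of disjoint unoriented cycles, and $\phi_c$ is the flux through $c$. Triangles do not contribute, since the field is chiral.

Any other cycle goes through a sequence of triangles which forms a cycle of the honeycomb, and uses one or two bonds in each. After the hexagons, the shortest cycles of the honeycomb have length $10$. So the remaining cycles of length at most $8$ enclose one hexagon and $0$, $1$ or $2$ adjacent triangles. Taking the logarithm, we obtain
\[
\sum_{n\ge1}\frac{z^n}n\Tr T^n=-\log m(G)+2\sum_{6\le|c|\le8}z^{|c|}\cos\phi_c\,\frac{m(G\setminus c)}{m(G)}+O(z^9).
\]
The quotient is an even series in $z$ with constant term $1$. For a hexagon it is $1+18z^2+O(z^4)$, because $18$ bonds touch the hexagon. The cycle of length $8$ around $h,\tau,\tau'$ has $\cos\phi_c=-\sigma_\tau\sigma_{\tau'}\cos\phi_h$. Comparing even powers of $z$ proves the four formulas, up to additive constants which do not depend on the chiral field.

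To find these constants, put the phase $\re^{\ri\pi/6}$ on every bond, oriented counterclockwise around its triangle. Then $\phi_h=\pi$ and $e_h=15$. The $3\times3$ Bloch matrix has eigenvalues $0$ and $\pm\sqrt{6+A(\bk)}$. So $\VTr T^{2n}$ is $\frac23$ times the average of $(6+A)^n$, which gives $4$, $28$, $224$ and $1980$ for $n=1,2,3,4$. These values agree with the statement.
\end{proof}

\section{A tangent bound for all chiral fields}

Let $s_1<s_2$ be the roots of $27s^2-256s+289$, and let $s_3:=12$. We denote by $\nu=\sum_iw_i\delta_{s_i}$ the measure on these three points whose moments of order $0,1,2$ are $1,4,28$. On its support we have
\[
27s^3-580s^2+3361s-3468=0,
\]
so its moments of order $3$ and $4$ are $232$ and $2012$. These are the values in Lemma~\ref{lem:moments} when $\phi_h=0$ and $e_h=15$ for all $h$. Solving for the weights, we find
\begin{equation}\label{eq:weights}
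w_3=\frac{21}{1105},\qquad w_1+w_2=\frac{1084}{1105},\qquad w_1s_1+w_2s_2=\frac{4168}{1105}.
\end{equation}
In particular $0.61<w_1<0.62$ and $w_2>0$, while $\sqrt{s_1}>1.14$ and $\sqrt{s_2}>2.85$.

\begin{proposition}\label{prop:chiral}
For every chiral field and every $\beta\in(0,\infty]$,
\[
\boxed{\VTr f_\beta(T)\le b_\beta:=\int f_\beta(\sqrt s)\,\rd\nu(s).}
\]
\end{proposition}

\begin{proof}
Set $\Pi(s):=(12-s)(s-s_1)^2(s-s_2)^2$, and for $t>0$ define
\[
r_t(s):=\frac1{s+t}\Big(1-\frac{\Pi(s)}{\Pi(-t)}\Big).
\]
This is a polynomial of degree four. Since $\Pi(-t)>0$ and $\Pi\ge0$ on $[0,12]$, it lies below $1/(s+t)$ on that interval. It is tangent to this function at $s_1$ and $s_2$, and meets it at $s_3$. Its leading terms are
\[
\Pi(-t)\,r_t(s)=s^4-\Big(\frac{836}{27}+t\Big)s^3+\cdots,
\]
because $12+2s_1+2s_2=836/27$.

By Lemma~\ref{lem:moments}, there is a number $c_t$ independent of the chiral field such that
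\[
\Pi(-t)\,\VTr r_t(T^2)=c_t-\Big\langle\Big(\frac{3344}{27}+4t-96+\frac{16}3e_h\Big)\cos\phi_h\Big\rangle_h.
\]
The inner bracket is positive, as $e_h\ge-3$ and $3344/27>112$. The right side is therefore smallest when $\cos\phi_h=1$ and $e_h=15$ for all $h$, and the moments are then those of $\nu$. Using $0\le T^2\le12$, we conclude that
\[
\VTr\frac1{T^2+t}\ge\VTr r_t(T^2)\ge\int r_t\,\rd\nu=\int\frac{\rd\nu(s)}{s+t}.
\]
Since $\log(1+s/t)=\int_t^\infty\big(\frac1u-\frac1{s+u}\big)\rd u$, it follows that
\[
\VTr\log(1+T^2/t)\le\int\log(1+s/t)\,\rd\nu(s).
\]
Summing over $t=t_n$ as in \eqref{eq:matsubara} ends the proof.
\end{proof}

Let us compute $b_\infty$. Put $g:=\sqrt{s_1s_2}=17/\sqrt{27}$. At $s_1$ and $s_2$ we have $\sqrt s=(s+g)/\sqrt{s_1+s_2+2g}$, so \eqref{eq:weights} yields
\begin{equation}\label{eq:binfty}
b_\infty=\frac1{1105}\bigg(\frac{4168+1084\,g}{\sqrt{256/27+2g}}+21\sqrt{12}\bigg)=1.809838\ldots<1.80984.
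\end{equation}
Together with Lemma~\ref{lem:half}, this proves Theorem~\ref{thm:energy}(i).

\section{A field with flux $\pi/6$ per triangle}

\subsection{Definition and Bloch determinant}

Let $\LL'$ be the sublattice of $\LL$ generated by $\ba_1+\ba_2=(3,\sqrt3)$ and $3\ba_1=(6,0)$. It has index three. Choose one $\LL'$-orbit of hexagons. Each of them forms a six-pointed \emph{star} with its adjacent triangles. Every bond lies in exactly one star, and neighbouring stars share one tip.

In each star, label the sites of the hexagon counterclockwise by $r_j$, $j\in\Z/6\Z$, in the same way for all stars. Let $o_j$ be the tip adjacent to $r_j$ and $r_{j+1}$. We define the Hermitian matrix $T_\star$ by
\[
\boxed{(T_\star)_{r_jr_{j+1}}=\re^{\ri\pi/18},\qquad(T_\star)_{r_jo_j}=(T_\star)_{o_jr_{j+1}}=(-1)^j\re^{\ri\pi/9}.}
\]
Each triangle has flux $2\pi/9-\pi/18=\pi/6$, and the central hexagons have flux $\pi/3$. Every other hexagon is bounded by three stars, and the product of the phases around it is $(-\re^{-2\ri\pi/9})^3=\re^{\ri\pi/3}$. So all hexagons have flux $\pi/3$, and the flux per unit cell of $\LL$ is $2\pi/3$.

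The field $T_\star$ is $\LL'$-periodic. Let $T_\star(\bk)$ be its $9\times9$ Bloch matrix, which describes its action on functions with $u(x+\bb)=\re^{\ri\bk\cdot\bb}u(x)$ for $\bb\in\LL'$. The next lemma is a formula of Chambers' type; see \cite{HKR16} for such formulas on the kagome lattice.

\begin{lemma}\label{lem:bloch}
With $E=\sqrt3\,y$, we have
\[
\det\big(E-T_\star(\bk)\big)=3\sqrt3\,\big[p(y)-A(3\bk)(1+y)^3\big],
\]
where
\begin{align*}
p(y)&:=(3y^3-3y-1)(9y^6-45y^4-15y^3+54y^2+24y-8)+6(1+y)^3\\
&\phantom{:}=27y^9-162y^7-54y^6+297y^5+162y^4-165y^3-108y^2+18y+14.
\end{align*}
\end{lemma}

\begin{proof}
Write the determinant as $\sum_{\bb\in\LL'}c_\bb(E)\re^{\ri\bk\cdot\bb}$. The coefficient $c_\bb$ is a sum over the permutations of the nine sites which move along bonds with total displacement $\bb$. A fixed point has weight $E$, and any other cycle has weight minus the product of its phases.

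\medskip\noindent\underline{Vanishing coefficients}. Let $\ba\in\LL$, and let $\ba\wedge\bb$ be the signed area spanned by $\ba$ and $\bb$, counted in unit cells of $\LL$. Translation by $\ba$ permutes the terms of $c_\bb$. It multiplies each of them by the same factor $\exp(\pm\frac{2\pi\ri}3\ba\wedge\bb)$, which accounts for the flux swept by the cycles. Hence $c_\bb=0$ unless $\bb\in3\LL$.

There are at most nine steps, so $|\bb|\le9<6\sqrt3$. This leaves $\bb=0$ and the six vectors of length $6$ in $3\LL$. The rotation by $\pi/3$ around the centre of a star only changes the signs of the bonds that meet a tip, and every cycle uses an even number of those. The six coefficients are therefore equal.

\medskip\noindent\underline{The coefficient of $\bb=(6,0)$}. Place the origin so that the sites on horizontal lines are $(x,n\sqrt3)$ with $x,n\in\Z$. Modulo $\LL'$ they form six classes, labelled by $x+3n\in\Z/6\Z$. We call the three other classes \emph{apexes}. Each apex is adjacent to the ends of two horizontal bonds $(x,x+1)$ and $(x+3,x+4)$, and to nothing else.

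From a line site, a cycle reaches the next line site either directly or through one apex. In both cases it advances horizontally by at most $1$. A total advance of $6$ forces all six line sites to advance by $1$, so the class $x$ is sent to $x+1$, or to $x+4$ if the cycle changes line. If $x$ were sent to $x+4$, then $x+3$ would have to be sent to $x+1$ through the same apex, which is impossible.

So there is a single nontrivial cycle, and it follows one line, with possible detours. Each apex is fixed, or is visited from one of its two horizontal bonds. The two triangles concerned lie on opposite sides of the line. Each apex thus contributes the factor $E+\re^{\ri\pi/6}+\re^{-\ri\pi/6}=E+\sqrt3$.

In one period, the straight line crosses two stars along paths $o_{j-1},r_j,r_{j+1},o_{j+1}$, once counterclockwise and once clockwise. The product of its phases is $1$. Hence $c_{(6,0)}=-(E+\sqrt3)^3$, and
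\[
\det\big(E-T_\star(\bk)\big)=\det\big(E-T_\star(0)\big)+\big(6-A(3\bk)\big)(E+\sqrt3)^3.
\]
The determinant at $\bk=0$ factorizes by rotation symmetry. It is computed in Appendix~\ref{app:zero}, and the result follows.
\end{proof}

\subsection{Averaging over the Brillouin zone}

The function $A$ takes the value $0$, so the roots of $p(E/\sqrt3)$ are the eigenvalues of a Hermitian matrix. We call them $E_1,\dots,E_9$. They are real and their sum is zero. For $t\ge0$, we set
\begin{align}
Q(t)&:=\prod_{j=1}^9(t+E_j^2)=27\,\big|p\big(\ri\sqrt{t/3}\big)\big|^2\notag\\
&\phantom{:}=108(t^3+9t^2+18t+7)^2+t(t^4+18t^3+99t^2+165t+54)^2\notag\\
&\phantom{:}=t^9+36t^8+522t^7+4002t^6+17793t^5+47250t^4\label{eq:Q}\\
&\qquad+74421t^3+66420t^2+30132t+5292.\notag
\end{align}
The next lemma shows that these nine numbers describe the whole spectrum up to a small error.

\begin{lemma}\label{lem:average}
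For all $t>0$,
\begin{equation}\label{eq:average}
\VTr\log(t+T_\star^2)\ge\frac19\log Q(t)-\frac{(t+3)^3}{Q(t)},\qquad\frac{(t+3)^3}{Q(t)}\le\frac1{196(1+2t)^2}.
\end{equation}
Consequently, for all $\beta\in(0,\infty]$,
\begin{equation}\label{eq:nine}
\VTr f_\beta(T_\star)\ge\frac19\sum_{j=1}^9f_\beta(E_j)-0.00091.
\end{equation}
\end{lemma}

\begin{proof}
The second inequality in \eqref{eq:average} follows by comparing the coefficients in \eqref{eq:Q} with those of
\[
196(1+2t)^2(t+3)^3=784t^5+7840t^4+28420t^3+44100t^2+26460t+5292.
\]
Let $y=\ri\sqrt{t/3}$ and $\kappa:=(1+y)^3/p(y)$. Then $|\kappa|^2=(t+3)^3/Q(t)\le14^{-2}$, and Lemma~\ref{lem:bloch} gives
\[
\det\big(t+T_\star(\bk)^2\big)=Q(t)\,\big|1-\kappa A(3\bk)\big|^2.
\]
The number $z=\kappa A(3\bk)$ satisfies $|z|\le3/7$. In this disc,
\[
|\log(1-z)+z|\le|z|^2\Big(\frac12+\frac{|z|}{3(1-|z|)}\Big)\le\frac34|z|^2.
\]
Since $L\ge12$, the averages of $A(3\bk)$ and $A(3\bk)^2$ over the momenta of the torus are $0$ and $6$. So the average of $\log|1-z|^2$ is at least $-9|\kappa|^2$. Dividing by the nine sites of the cell proves the first inequality in \eqref{eq:average}.

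We now sum over $t=t_n$. Differentiating the identity $\frac2\beta\sum_n(t_n+a^2)^{-1}=\tanh(\beta a/2)/(2a)$ with respect to $a$ shows that $\frac2\beta\sum_n(t_n+a^2)^{-2}\le1/(4a^3)$. With $a^2=1/2$, the total error is at most
\[
\frac2\beta\sum_{n\ge0}\frac1{196(1+2t_n)^2}\le\frac{\sqrt2}{8\cdot196}<0.00091.\qedhere
\]
\end{proof}

The roots are located by sign changes of $p$ in Appendix~\ref{app:roots}. We find that
\begin{equation}\label{eq:roots}
\frac19\sum_{j=1}^9|E_j|>1.812,\qquad\text{and}\qquad\frac{|E_i|+|E_j|}2<0.79\quad\text{for some }i\ne j.
\end{equation}

\section{Comparison at every temperature}

Both theorems rest on the following inequality.

\begin{proposition}\label{prop:compare}
For every $\beta\in(0,\infty]$ there is $\varepsilon_\beta>0$, independent of $L$, such that
\[
\boxed{\VTr f_\beta(T_\star)\ge b_\beta+\varepsilon_\beta.}
\]
\end{proposition}

\begin{proof}
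We treat low and high temperatures separately.

\medskip\noindent\underline{First case: $\beta\ge3.6$}. By \eqref{eq:f}, \eqref{eq:binfty} and the bounds that follow \eqref{eq:weights},
\[
b_\beta\le1.80984+\frac2\beta\big(0.62\,\re^{-1.14\beta}+0.39\,\re^{-2.85\beta}\big)\le1.80984+\frac2\beta\cdot0.63\,\re^{-1.14\beta}.
\]
For $T_\star$ we use \eqref{eq:nine} and \eqref{eq:roots}, keeping the thermal term of \eqref{eq:f} for $E_i$ and $E_j$ only. The function $x\mapsto\log(1+\re^{-\beta x})$ is convex and decreasing, and $\re^{-0.79\beta}<0.06$. Hence
\begin{equation}\label{eq:low}
\VTr f_\beta(T_\star)\ge1.811+\frac2\beta\cdot\frac29\log\big(1+\re^{-0.79\beta}\big)\ge1.811+\frac2\beta\cdot0.21\,\re^{-0.79\beta}.
\end{equation}
As $\re^{0.35\beta}>3$, we may take $\varepsilon_\beta=0.001$. This includes $\beta=\infty$.

\medskip\noindent\underline{Second case: $\beta<3.6$}. Now $t_n\ge\pi^2/\beta^2>3/4$ for all $n$, and we compare the series \eqref{eq:matsubara} term by term. Set
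\[
P(t):=t^3+12t^2+30t+19,\qquad d(t):=\frac13\log P(t)-\int\log(t+s)\,\rd\nu(s).
\]
The support and the first moments of $\nu$ give
\[
\int\frac{\rd\nu(s)}{t+s}=\frac{27t^2+472t+1797}{R(t)},\qquad R(t):=27t^3+580t^2+3361t+3468.
\]
It follows that
\[
d'(t)=\frac{537-1524t-81t^2}{P(t)R(t)}<0\qquad\text{for }t\ge3/4.
\]
Since $d(t)\to0$ at infinity, $d$ is positive on $[3/4,\infty)$.

On the other hand, \eqref{eq:average} and the inequality $-u\ge\log(1-u)$ imply
\[
\VTr\log(t+T_\star^2)\ge\frac19\log\big(Q(t)-9(t+3)^3\big).
\]
From \eqref{eq:Q} we compute
\begin{align*}
Q(t)-9(t+3)^3-P(t)^3={}&57t^6+765t^5+3222t^4+5289t^3\\
&+2043t^2-2601t-1810.
\end{align*}
This polynomial exceeds $800$ at $t=3/4$, and its quotient by $t^2$ is increasing. Therefore
\[
\VTr\log(t+T_\star^2)\ge\frac13\log P(t)=\int\log(t+s)\,\rd\nu(s)+d(t)\qquad\text{for }t\ge3/4.
\]
Summing over $t=t_n$ proves the claim with $\varepsilon_\beta=\frac2\beta d(t_0)$.
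\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:energy} and~\ref{thm:main}]
The vector $\frac L2\ba_1$ belongs to $\LL'$, so Lemma~\ref{lem:half} applies to $T_\star$. With \eqref{eq:low} at $\beta=\infty$, it gives $\min\cE\le-1.811+C/L$. The lower bound $-1.86$ is proved in Appendix~\ref{app:all}, and this completes Theorem~\ref{thm:energy}.

Now let $T$ be any field. For each triangle $\tau$, let $\eta_\tau$ be the distance from $\theta_\tau$ to $\pi/2+\pi\Z$. Changing the phase of each bond of $\tau$ by $\pm\eta_\tau/3$ brings its flux to $\pm\pi/2$, and leaves the other triangles untouched. This change has trace norm at most $2\eta_\tau$. Doing it for all $2N/3$ triangles produces a chiral field at distance at most $\frac43ND(T)$ from $T$ in trace norm. Lemma~\ref{lem:half} and Proposition~\ref{prop:chiral} then show that
\[
\cF_\beta(T)\ge-\VTr f_\beta(T)\ge-b_\beta-\frac43D(T).
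\]
By Lemma~\ref{lem:half} and Proposition~\ref{prop:compare}, we also have $\min\cF_\beta\le-b_\beta-\frac23\varepsilon_\beta$ for $L$ large enough. Every minimizer thus satisfies $D(T)\ge\varepsilon_\beta/2$.
\end{proof}

\appendix

\section{Complementary computations}

\subsection{The Bloch determinant at $\bk=0$}\label{app:zero}

At $\bk=0$ the tips $o_j$ and $o_{j+3}$ are identified. Consider the vectors $u_m(r_j)=\re^{\ri\pi mj/3}/\sqrt6$, for $m\in\Z/6\Z$, which vanish on the tips. The bonds of the central hexagon act on $u_m$ as multiplication by $2\cos\alpha_m$, where $\alpha_m:=\pi/18+\pi m/3$.

Because of the factor $(-1)^j$, the contributions of $u_m$ to $o_j$ and $o_{j+3}$ cancel for even $m$ and add up for odd $m$. The three odd values of $m$ give orthogonal vectors on the tips, with squared norms $4+4\cos(\alpha_m+\pi/6)$. Hence
\[
\det\big(E-T_\star(0)\big)=\prod_{m\text{ even}}(E-2\cos\alpha_m)\prod_{m\text{ odd}}\big(X-2\,{\rm Re}(\re^{\ri\alpha_m}\zeta)\big),
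\]
with $X:=E^2-4$ and $\zeta:=E+2\re^{\ri\pi/6}$. The first product equals $E^3-3E-\sqrt3$. The second equals
\[
X^3-3X|\zeta|^2+2\,{\rm Re}(\re^{\ri\pi/6}\zeta^3)=E^6-15E^4-5\sqrt3E^3+54E^2+24\sqrt3E-24.
\]
Substituting $E=\sqrt3\,y$ gives $3\sqrt3\,[p(y)-6(1+y)^3]$, as needed in Lemma~\ref{lem:bloch}.

This factorization also shows that $T_\star(0)$ has four positive and five negative eigenvalues. The same holds for all $\bk$, since $p(0)-A(3\bk)\ge8$ prevents any eigenvalue from crossing zero.

\subsection{The roots of $p$}\label{app:roots}

The following values are rounded to the digits shown.
\[
\begin{array}{c|ccccccccc}
y&-0.5&0&0.4008&0.404&0.848&1&1.464&1.995&2\\\hline
p(y)&-0.16&14&0.008&-0.23&-0.049&29&0.087&-2.35&26
\end{array}
\]
So $p$ has a root in each of the intervals
\[
(-0.5,0),\quad(0.4008,0.404),\quad(0.848,1),\quad(1.464,1.995),\quad(1.995,2).
\]
The four positive roots add up to more than $4.7078$. Since the $E_j$ have zero sum,
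\[
\frac19\sum_j|E_j|>\frac{2\sqrt3}9\cdot4.7078>1.812.
\]
The first two intervals give $|E_i|+|E_j|<0.904\sqrt3<1.58$. This proves \eqref{eq:roots}.

\subsection{A lower bound for arbitrary fields}\label{app:all}

The kagome lattice has no cycle of length four, so $\VTr T^2=4$ and $\VTr T^4=28$ for every field. Expanding in closed walks shows that $\VTr T^6$ is largest when all phases equal $1$. The bands are then $-2$ and $1\pm\sqrt{3+A(\bk)}$, which gives $\VTr T^6\le264$.

Let $q$ be the cubic polynomial tangent to $\sqrt s$ at the two roots of $3s^2-38s+68$. The third derivative of $\sqrt s$ is positive and the fourth is negative. Hence $q$ has a positive leading coefficient, and $q(s)\ge\sqrt s$ on $[0,\infty)$.

The probability measure with mean $4$ on these two roots has second and third moments $28$ and $264$. So $\VTr q(T^2)$ is at most the integral of $\sqrt s$ against this measure. With $g':=\sqrt{68/3}$, we obtain
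\[
-\cE(T)\le\VTr|T|\le\VTr q(T^2)\le\frac{4+g'}{\sqrt{38/3+2g'}}<1.86.
\]

\end{document}
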